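\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title{A Short Proof of the Topological Expansion for Quaternionic Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

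\maketitle

\begin{abstract}
We give a short proof of Redelmeier's topological expansion for several independent quaternionic random matrices, in which the trace and the real part each contribute an Euler characteristic.  The main difficulty in this formula is the sign of each term.  We contract the indices without keeping track of signs, and recover the sign afterwards from a congruence modulo \(3\), obtained by cyclically permuting the three imaginary units.

The matrix-valued expansion follows from the scalar one.  The same calculation gives the coefficients in the expansion for any symplectically invariant ensemble.
\end{abstract}

\section{Introduction}

The moments of real, complex and quaternionic random matrices can be written as sums over surfaces.  In the quaternionic case the surfaces need not be orientable, and those of odd Euler characteristic are counted negatively.

A further feature of this case is that the trace of a matrix is a quaternion, so the trace and the real part are separate operations.  In an expression such as
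\[\re\left(\tr\left(A_{1}\right)\tr\left(A_{2}\,\re\left(A_{3}\right)\right)\right)\]
the real parts group the factors according to the permutation \((1,2)(3)\), and the traces according to \((1)(2,3)\).  Redelmeier \cite[Propositions~3.1 and~3.2]{Red} found the expected value of such expressions for an arbitrary pair of permutations and any number of independent symplectically invariant ensembles.  Each term involves two surfaces, one weighted by a power of \(N\) and the other by a power of \(-2\).  The formula has applications to second-order freeness \cite{Red2}.

Most of the proof in \cite{Red} is concerned with the sign.  It follows three products of sign-valued indices, shows that their total is constant, and evaluates this constant using a parity lemma for pairings with distinguished elements.  Signs of permutations or of oriented pairings play a similar role in the symplectic Weingarten calculus \cite{Mat} and in the orthogonal--symplectic duality for tensor models \cite{GK, KKMT}.  For Gaussian models, with the real part and trace applied together, there are two other approaches.  Mulase and Waldron \cite{MW} sum over labellings of a graph by quaternion units, prove that the sum is a topological invariant, and compute it on standard graphs.  Bryc and Pierce \cite{BP} use induction on the number of edges, with a reduction for each type of edge.

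We replace these calculations by the following observation.  Once a term is known up to sign, its sign may be found by setting the remaining matrices equal to the identity.  This gives a sum over labellings by \(1,\qi,\qj,\qk\) whose value is known to be \(\pm 2^{m}\).  The automorphism \(\qi\mapsto\qj\mapsto\qk\mapsto\qi\) groups the labellings into triples of equal weight, apart from one labelling of weight \(1\).  The sum is therefore \(1\) modulo \(3\), so it is \((-2)^{m}\).  The resulting proof needs no parity lemma, no induction on graphs and no topology of surfaces.

The ingredients are familiar.  The sum over labellings is a hypermap version of the one in \cite{MW}.  The separation into a real and a quaternionic factor appears there and in L\'{e}vy's representation of the Brauer algebra \cite{Levy}.  Writing traces in terms of a bilinear form is standard in invariant theory \cite{Weyl, GW}, and counting fixed points modulo a prime is classical.  What we have not seen elsewhere is the use of such a congruence to determine this sign.

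Section~\ref{section: preliminaries} fixes the notation and proves three elementary lemmas.  Section~\ref{section: index contraction} states and proves the expansion, in its scalar and matrix-valued forms, without using any outside result.  In Section~\ref{section: invariant} we recover the fact that symplectically invariant matrices satisfy its hypothesis, together with the formula for the coefficients.

\section{Preliminaries}
\label{section: preliminaries}

\begin{notation}
Let \([n]:=\{1,\ldots,n\}\), and for \(I\subseteq[n]\) let \(\pm I:=I\cup(-I)\).  Permutations are composed from right to left, and \(\#(\pi)\) is the number of cycles of \(\pi\).  A {\em pairing} is an involution without fixed points, which we identify with its set of pairs.  We write \(\delta(k):=-k\), and for \(\varepsilon:[n]\rightarrow\{1,-1\}\) we write \(\delta_{\varepsilon}(k):=\varepsilon_{|k|}k\).
\end{notation}

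\subsection{Pairings and Maps}

\begin{definition}
A {\em premap} on \(I\) is a permutation \(\pi\) of \(\pm I\) with \(\delta\pi\delta=\pi^{-1}\) in which no cycle contains both \(k\) and \(-k\).  These form the set \(\PM(I)\), or \(\PM(n)\) if \(I=[n]\).

The cycles of \(\pi\) come in mirror pairs \((k_{1},\ldots,k_{m})\) and \((-k_{m},\ldots,-k_{1})\).  From each pair we keep the cycle whose element of least absolute value is positive.  The collection of these cycles, and also the set of their elements, is denoted \(\FD(\pi)\).
\end{definition}

\begin{lemma}
A permutation \(\pi\) of \(\pm I\) is a premap if and only if \(\pi\delta\) is a pairing.  In this case \(\{-k,\pi(k)\}\) runs once through the pairs of \(\pi\delta\) as \(k\) runs through \(\FD(\pi)\).
\label{lemma: premaps}
\end{lemma}
\begin{proof}
The relation \(\delta\pi\delta=\pi^{-1}\) says that \(\pi\delta\) is an involution.  Assume that it holds.  A fixed point \(k\) of \(\pi\delta\) lies in the same cycle of \(\pi\) as \(-k\).  Conversely, if \(\pi^{m}(k)=-k\), then \(l:=\pi^{\lfloor m/2\rfloor}(k)\) satisfies \(-l=\pi^{\lceil m/2\rceil}(k)\).  Since \(-l\neq l\), we have \(-l=\pi(l)\), so \(\pi\delta\) fixes \(-l\).  Finally, the pair \(\{-k,\pi(k)\}\) arises from \(k\) and from \(-\pi(k)\), and exactly one of these is in \(\FD(\pi)\).
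\end{proof}

\begin{definition}
For \(\varphi\in S_{n}\), let \(\varphi_{+}\) be the extension of \(\varphi\) to \(\pm[n]\) which fixes the negative integers, and let \(\varphi_{-}:=\delta\varphi_{+}\delta\).  For \(\alpha\in\PM(n)\), put
\[K(\varphi,\alpha):=\varphi_{+}^{-1}\alpha^{-1}\varphi_{-},\qquad\chi(\varphi,\alpha):=\#(\varphi)+\frac{\#(\alpha)}{2}+\frac{\#(K(\varphi,\alpha))}{2}-n.\]
\end{definition}

Here \(\#(\varphi)\) counts cycles on \([n]\).  One may think of \(\varphi\), \(\alpha\) and \(K(\varphi,\alpha)\) as the faces, hyperedges and vertices of a surface with Euler characteristic \(\chi(\varphi,\alpha)\), but we use only the formulas.

If \(\sigma:=K(\varphi,\delta_{\varepsilon}\alpha\delta_{\varepsilon})^{-1}\) and \(g:=\delta_{\varepsilon}\varphi_{+}\delta\), then, since \(\delta\) commutes with \(\delta_{\varepsilon}\),
\begin{equation}
g^{-1}(\delta\alpha)g=\varphi_{-}^{-1}\,\delta_{\varepsilon}\alpha\delta_{\varepsilon}\,\varphi_{+}\delta=\sigma\delta.
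\label{formula: relabelling}
\end{equation}
As \(\delta\alpha=\delta(\alpha\delta)\delta\) is a pairing, so is \(\sigma\delta\), and \(\sigma\) is a premap.

\subsection{Quaternions and Matrices}

Let \(J\in M_{d}(\mathbb{C})\) be invertible with \(J^{T}=\pm J\).  For \(A\in M_{d}(\mathbb{C})\), put
\[A^{(1)}:=A,\qquad A^{(-1)}:=JA^{T}J^{-1}.\]
The map \(A\mapsto A^{(-1)}\) is a linear involution which reverses products and preserves the trace.  We need three cases.
\begin{itemize}
\item The {\em real case} is \(d=N\), \(J=I_{N}\).  The involution is the transpose.
\item The {\em quaternion case} is \(d=2\), \(J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\).  We identify the quaternion \(a_{0}+a_{1}\qi+a_{2}\qj+a_{3}\qk\) with \(\left(\begin{smallmatrix}a_{0}+ia_{1}&a_{2}+ia_{3}\\-a_{2}+ia_{3}&a_{0}-ia_{1}\end{smallmatrix}\right)\).  Then \(q^{(-1)}=\overline{q}\) and \(\Tr(q)=2\,\re(q)\).
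\item Their tensor product \(M_{N}(\mathbb{C})\otimes M_{2}(\mathbb{C})=M_{2N}(\mathbb{C})\) is spanned by the \(N\times N\) quaternionic matrices.  For such a matrix, \(A^{(-1)}\) is the adjoint \(A^{\ast}\).
\end{itemize}
The symbol \(\Tr\) always denotes the ordinary trace of a complex matrix, and \(E_{ab}\) denotes a matrix unit.

\begin{definition}
Given \(A_{1},\ldots,A_{n}\in M_{d}(\mathbb{C})\), let \(A_{-k}:=A_{k}^{(-1)}\).  For \(\pi\in\PM(n)\), let
\[\Tr_{\pi}(A_{1},\ldots,A_{n}):=\prod_{(k_{1},\ldots,k_{m})\in\FD(\pi)}\Tr(A_{k_{1}}\cdots A_{k_{m}}).\]
Replacing a cycle by its mirror image does not change its factor.  We define \(\Tr_{\pi}\) in the same way for \(\pi\in\PM(I)\), and for \(\pi\in S_{n}\) we take the product over all cycles.  Dividing each trace by \(d\) gives functions which we call \(\tr_{\pi}\) in the real case and \(\re_{\pi}\) in the quaternion case.

Finally, \(\re_{\pi}\tr_{\rho}\) is the multilinear function on \(M_{2N}(\mathbb{C})^{n}\) such that
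\[\re_{\pi}\tr_{\rho}(B_{1}\otimes Q_{1},\ldots,B_{n}\otimes Q_{n})=\re_{\pi}(Q_{1},\ldots,Q_{n})\,\tr_{\rho}(B_{1},\ldots,B_{n}).\]
\end{definition}

Thus \(\re_{\pi}\tr_{\rho}\) contracts the quaternion indices along \(\pi\) and the matrix indices along \(\rho\), and divides by \(2\) or \(N\) for each real part or trace taken.  For premaps it is written \(\re_{\FD(\pi)}\tr_{\FD(\rho)}\) in \cite{Red}.

\begin{notation}
We write \(\doteq\) for equality up to a sign which does not depend on the values of the indices or of the matrix arguments, and which is \(+1\) if \(J\) is symmetric.  For a pairing \(p\) of \(\pm[n]\) and indices \(x:\pm[n]\rightarrow[d]\), let
\[J_{p}(x):=\prod_{\{k,l\}\in p,\ k<l}J_{x_{k}x_{l}}.\]
Since \(J^{T}=\pm J\), the order within each pair is immaterial up to \(\doteq\).  In particular, for any permutation \(g\) of \(\pm[n]\),
\begin{equation}
J_{p}(x)\doteq J_{g^{-1}pg}(x\circ g).
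\label{formula: covariance}
\end{equation}
\end{notation}

\begin{lemma}
For \(\pi\in\PM(n)\),
\[\Tr_{\pi}(JA_{1},\ldots,JA_{n})\doteq\sum_{x:\pm[n]\rightarrow[d]}J_{\pi\delta}(x)\prod_{k=1}^{n}(A_{k})_{x_{k}x_{-k}}.\]
\label{lemma: traces}
\end{lemma}
\begin{proof}
We have \((JA)^{(-1)}\doteq JA^{T}\).  Up to sign, a cycle of \(\FD(\pi)\) therefore contributes \(\Tr(A_{k_{1}}J\cdots A_{k_{m}}J)\), where in this proof a negative subscript denotes a transpose.  Expand the traces, giving \(A_{k}\) the indices \(x_{k},x_{-k}\).  For either sign of \(k\), this entry is \((A_{|k|})_{x_{|k|}x_{-|k|}}\).  The \(J\) which follows it has indices \(x_{-k},x_{\pi(k)}\), and by Lemma~\ref{lemma: premaps} these entries of \(J\) multiply to \(J_{\pi\delta}(x)\), up to \(\doteq\).
\end{proof}

\subsection{Cumulant Functions}

All products of matrix entries whose expected values we take are assumed to be integrable.

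\begin{definition}
A family \((X_{k})_{k\in I}\) of \(N\times N\) quaternionic random matrices has {\em cumulant function} \(f:\PM(I)\rightarrow\mathbb{C}\) if, for all \(A_{k}\in M_{2N}(\mathbb{C})\),
\begin{equation}
\E\Big[\prod_{k\in I}\Tr(X_{k}A_{k})\Big]=\sum_{\alpha\in\PM(I)}(2N)^{\#(\alpha)/2-|I|}f(\alpha)\,\Tr_{\alpha}\big((A_{k})_{k\in I}\big).
\label{formula: hypothesis}
\end{equation}
\end{definition}

The next lemma serves only to identify this with the hypothesis of \cite[Proposition~3.1]{Red}, which is stated in terms of entries.  (The exponent \(|I|\) is written \(n\) there.)  As in that paper, we label the rows and columns of a quaternion by \(1,-1\).

\begin{lemma}
Condition (\ref{formula: hypothesis}) holds if and only if, for all \(\iota:\pm I\rightarrow[N]\) and \(\eta:\pm I\rightarrow\{1,-1\}\),
\begin{multline*}
\E\Big[\prod_{k\in I}(X_{k})_{\iota_{k}\iota_{-k};\eta_{k}\eta_{-k}}\Big]\\=\sum_{\substack{\alpha\in\PM(I)\\\iota=\iota\circ\delta\alpha\\\sgn\cdot\eta=(\sgn\circ\alpha)\cdot(\eta\circ\delta\alpha)}}\Big[\prod_{\substack{k\in I\\-k\in\FD(\alpha)}}\eta_{k}\eta_{-k}\Big](2N)^{\#(\alpha)/2-|I|}f(\alpha).
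\end{multline*}
\end{lemma}
\begin{proof}
By multilinearity, it is enough to test (\ref{formula: hypothesis}) on \(A_{k}=E_{\iota_{-k}\iota_{k}}\otimes E_{\eta_{-k}\eta_{k}}\), for which the left-hand sides agree.  In the quaternion case \(E_{st}^{(-1)}=stE_{-t,-s}\).  So for every \(k\in\pm I\), the matrix \(A_{k}\) is
\[E_{\iota_{-k}\iota_{k}}\otimes E_{\sgn(k)\eta_{-k},\,\sgn(k)\eta_{k}},\]
multiplied by \(\eta_{k}\eta_{-k}\) if \(k<0\).  A product of matrix units has trace \(1\) if cyclically adjacent indices agree, and trace \(0\) otherwise.  Here agreement means that \(\iota_{k}=\iota_{-\alpha(k)}\) and \(\sgn(k)\eta_{k}=\sgn(\alpha(k))\eta_{-\alpha(k)}\) for \(k\in\FD(\alpha)\).  These conditions are unchanged when \(k\) is replaced by \(-\alpha(k)\), so they may be imposed for all \(k\in\pm I\).
\end{proof}

\section{The Topological Expansion}
\label{section: index contraction}

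\begin{proposition}[Redelmeier]
Let \(X_{1},\ldots,X_{n}\) and \(Y_{1},\ldots,Y_{n}\) be \(N\times N\) quaternionic random matrices, and let \(w:[n]\rightarrow[C]\).  Suppose that the family \((X_{k})_{w(k)=c}\) has cumulant function \(f_{c}\) for each \(c\in[C]\), and that these \(C\) families and the family \((Y_{k})_{k\in[n]}\) are independent.  Then for any \(\varphi_{\re},\varphi_{\tr}\in S_{n}\) and \(\varepsilon:[n]\rightarrow\{1,-1\}\),
\begin{multline}
\E\Big[\re_{\varphi_{\re}}\tr_{\varphi_{\tr}}\big(X_{1}^{(\varepsilon_{1})}Y_{1},\ldots,X_{n}^{(\varepsilon_{n})}Y_{n}\big)\Big]\\
=\sum_{\substack{\alpha=\alpha_{1}\cdots\alpha_{C}\\\alpha_{c}\in\PM(w^{-1}(c))}}(-2)^{\chi_{\re}-2\#(\varphi_{\re})}N^{\chi_{\tr}-2\#(\varphi_{\tr})}f_{1}(\alpha_{1})\cdots f_{C}(\alpha_{C})\\
\times\E\big[\re_{\sigma_{\re}}\tr_{\sigma_{\tr}}(Y_{1},\ldots,Y_{n})\big],
\label{formula: expansion}
\end{multline}
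where \(\chi_{\bullet}:=\chi(\varphi_{\bullet},\delta_{\varepsilon}\alpha\delta_{\varepsilon})\) and \(\sigma_{\bullet}:=K(\varphi_{\bullet},\delta_{\varepsilon}\alpha\delta_{\varepsilon})^{-1}\) for \(\bullet\in\{\re,\tr\}\).
\label{proposition: expansion}
\end{proposition}
\begin{proof}
If \(u\) runs through a basis of \(M_{d}(\mathbb{C})\), let \(u'\) run through the dual basis for the form \(\Tr(AB)\).  Then \(A=\sum_{u}\Tr(Au')u\), and \(\sum_{u}u'\otimes u\) is the same for every basis.

Fix \(\varphi\in S_{n}\) and \(\alpha\in\PM(n)\), and let \(\sigma:=K(\varphi,\delta_{\varepsilon}\alpha\delta_{\varepsilon})^{-1}\).  We claim that for all \(Z_{1},\ldots,Z_{n}\in M_{d}(\mathbb{C})\),
\begin{equation}
\sum_{u_{1},\ldots,u_{n}}\Tr_{\alpha}(u_{1}',\ldots,u_{n}')\,\Tr_{\varphi}\big(u_{1}^{(\varepsilon_{1})}Z_{1},\ldots,u_{n}^{(\varepsilon_{n})}Z_{n}\big)=s\,\Tr_{\sigma}(Z_{1},\ldots,Z_{n}),
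\label{formula: gluing}
\end{equation}
where \(s=1\) in the real case and \(s=(-1)^{\chi(\varphi,\delta_{\varepsilon}\alpha\delta_{\varepsilon})}\) in the quaternion case.  We prove this up to sign using one basis, find the sign using another, and then deduce (\ref{formula: expansion}).

\paragraph{Contracted indices}

Write \(Z_{k}=JA_{k}\), and take the dual bases \(u_{k}=E_{x_{k}x_{-k}}J^{-1}\) and \(u_{k}'=JE_{x_{-k}x_{k}}\), so that the sum is over \(x:\pm[n]\rightarrow[d]\).  Put \(z:=x\circ\delta_{\varepsilon}\) and \(y:=z\circ\varphi_{+}\delta\).  Since \((AJ^{-1})^{(-1)}\doteq A^{T}J^{-1}\), we have \(u_{k}^{(\varepsilon_{k})}Z_{k}\doteq E_{z_{k}z_{-k}}A_{k}\).  Hence
\[\Tr_{\varphi}\big(u_{1}^{(\varepsilon_{1})}Z_{1},\ldots,u_{n}^{(\varepsilon_{n})}Z_{n}\big)\doteq\prod_{k=1}^{n}(A_{k})_{z_{-k}z_{\varphi(k)}}=\prod_{k=1}^{n}(A_{k})_{y_{k}y_{-k}}.\]
By Lemma~\ref{lemma: traces}, (\ref{formula: covariance}) and (\ref{formula: relabelling}),
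\[\Tr_{\alpha}(u_{1}',\ldots,u_{n}')\doteq J_{\alpha\delta}(x\circ\delta)\doteq J_{\delta\alpha}(x)\doteq J_{\sigma\delta}(y).\]
Multiply these two formulas and sum over \(y\) in place of \(x\).  By Lemma~\ref{lemma: traces} again, (\ref{formula: gluing}) holds with a sign \(s\) independent of the \(Z_{k}\), and \(s=1\) in the real case.

\paragraph{The sign}

In the quaternion case, set every \(Z_{k}=1\) and take the basis \(1,\qi,\qj,\qk\), for which \(u'=\overline{u}/2\).  Since \(\Tr=2\,\re\), equation (\ref{formula: gluing}) becomes
\begin{equation}
\sum_{u_{1},\ldots,u_{n}\in\{1,\qi,\qj,\qk\}}\re_{\alpha}(\overline{u}_{1},\ldots,\overline{u}_{n})\,\re_{\varphi}\big(u_{1}^{(\varepsilon_{1})},\ldots,u_{n}^{(\varepsilon_{n})}\big)=s\,2^{m},
\label{formula: labellings}
\end{equation}
where \(m:=n+\#(\sigma)/2-\#(\alpha)/2-\#(\varphi)\) has the parity of \(\chi(\varphi,\delta_{\varepsilon}\alpha\delta_{\varepsilon})\).  Every summand is \(0\) or \(\pm 1\), so the sum is an integer and \(m\geq 0\).

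The automorphism \(\qi\mapsto\qj\mapsto\qk\mapsto\qi\) of the quaternions commutes with conjugation and preserves real parts.  Applying it to all of the \(u_{k}\) at once therefore leaves the summand unchanged.  All of its orbits on \(n\)-tuples have size \(3\), except for the fixed point \((1,\ldots,1)\), whose summand is \(1\).  Thus
\[1\equiv s\,2^{m}\equiv s\,(-1)^{m}\pmod{3},\]
so \(s=(-1)^{m}\).  This proves the claim.

\paragraph{The expected value}

By independence and multilinearity, we may assume that each \(Y_{k}\) is a constant matrix \(B_{k}\otimes Q_{k}\).  Let \(F(X_{1},\ldots,X_{n})\) be the multilinear expression inside the expected value on the left of (\ref{formula: expansion}).  Substituting \(X_{k}=\sum_{u}\Tr(X_{k}u')u\) and applying (\ref{formula: hypothesis}) to each of the independent families, we get
\[\E[F]=\sum_{\alpha=\alpha_{1}\cdots\alpha_{C}}(2N)^{\#(\alpha)/2-n}\prod_{c=1}^{C}f_{c}(\alpha_{c})\sum_{u_{1},\ldots,u_{n}}\Tr_{\alpha}(u_{1}',\ldots,u_{n}')F(u_{1},\ldots,u_{n}).\]
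In a product basis of \(M_{N}(\mathbb{C})\otimes M_{2}(\mathbb{C})\), the inner sum factors.  It is \(2^{-\#(\varphi_{\re})}N^{-\#(\varphi_{\tr})}\) times the real case of (\ref{formula: gluing}) for \(\varphi_{\tr}\) and the \(B_{k}\), times the quaternion case for \(\varphi_{\re}\) and the \(Q_{k}\).  It therefore equals
\[(-1)^{\chi_{\re}}\,2^{\#(\sigma_{\re})/2-\#(\varphi_{\re})}N^{\#(\sigma_{\tr})/2-\#(\varphi_{\tr})}\,\re_{\sigma_{\re}}\tr_{\sigma_{\tr}}(Y_{1},\ldots,Y_{n}).\]
Since \(\#(\alpha)/2-n+\#(\sigma_{\bullet})/2-\#(\varphi_{\bullet})=\chi_{\bullet}-2\#(\varphi_{\bullet})\), we obtain (\ref{formula: expansion}).
\end{proof}

For quaternion-valued and matrix-valued expressions, we adjoin a point \(\infty\) to \([n]\), which may be regarded as \(n+1\).  For permutations or premaps \(\pi,\rho\) on \([n]\cup\{\infty\}\), we let \(\re_{\pi}\tr_{\rho}(A_{1},\ldots,A_{n})\) be the unique matrix \(M\) such that
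\begin{equation}
\frac{1}{2N}\Tr(MA_{\infty})=\re_{\pi}\tr_{\rho}(A_{1},\ldots,A_{n},A_{\infty})\quad\textrm{for all }A_{\infty}.
\label{formula: open}
\end{equation}
In other words, the indices adjacent to \(\infty\) are left uncontracted, and no real part or trace is taken on the cycles through \(\infty\).

\begin{proposition}[Redelmeier]
Under the same hypotheses, (\ref{formula: expansion}) holds as an identity of matrices when \(\varphi_{\re}\) and \(\varphi_{\tr}\) are permutations of \([n]\cup\{\infty\}\).  Here \(\alpha\) and \(\delta_{\varepsilon}\) fix \(\pm\infty\), and \(\#\), \(K\) and \(\chi\) are computed on the enlarged set.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{proposition: expansion} on \(n+1\) points, with \(\varepsilon_{\infty}=1\), with \(Y_{\infty}\) an arbitrary constant matrix, and with \(X_{\infty}\) the identity matrix in a family of its own.  The only premap on \(\{\infty\}\) is the identity, and this family satisfies (\ref{formula: hypothesis}) with \(f=1\).  By (\ref{formula: open}), the two matrices to be compared have the same trace against every \(Y_{\infty}\), so they are equal.
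\end{proof}

\begin{example}
Let \(T\) be a Gaussian symplectic ensemble matrix, normalized so that
\[\E\left[\Tr(TA)\Tr(TB)\right]=\frac{1}{2N}\left(\Tr(AB)+\Tr\big(AB^{(-1)}\big)\right).\]
We compute \(\E[\re(\tr(TY_{1})\tr(TY_{2}))]\) for constant \(Y_{1},Y_{2}\), so \(\varphi_{\re}=(1,2)\) and \(\varphi_{\tr}=(1)(2)\).  Two premaps contribute, each with \(f(\alpha)=1\) and \(\chi_{\tr}=2\).  For \(\alpha=(1,2)(-2,-1)\), the sum (\ref{formula: labellings}) is \(1+1+1+1=4\), and \(\chi_{\re}=2\).  For \(\alpha=(1,-2)(2,-1)\), it is \(1-1-1-1=-2\), and \(\chi_{\re}=1\).  The expected value is
\[\frac{1}{N^{2}}\tr\left(\re(Y_{1})\re(Y_{2})\right)-\frac{1}{2N^{2}}\re\left(\tr(Y_{1}Y_{2}^{\ast})\right).\]
\end{example}

\section{Symplectically Invariant Matrices}
\label{section: invariant}

Let \(\mathrm{Sp}(N)\) be the group of \(N\times N\) quaternionic matrices \(U\) with \(U^{\ast}U=I_{N}\).  Random matrices \(X_{1},\ldots,X_{n}\) are {\em symplectically invariant} if their joint distribution is unchanged when all are conjugated by the same \(U\in\mathrm{Sp}(N)\).  Such matrices are shown in \cite{Red} to satisfy the hypothesis of the expansion, by way of integration over \(\mathrm{Sp}(N)\).  We use the projection argument of \cite{CS, CM} directly, since (\ref{formula: gluing}) already gives the Gram matrix with its signs.  In this section \(d=2N\).

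As in \cite{Red}, we rely on the first fundamental theorem of invariant theory (see \cite[Chapter~VI]{Weyl} or \cite[Section~5.3]{GW}; the compact group has the same invariants as its complexification).

\begin{theorem}[Weyl]
The tensors in \((\mathbb{C}^{2N})^{\otimes 2n}\) fixed by \(U^{\otimes 2n}\) for every \(U\in\mathrm{Sp}(N)\) are spanned by the tensors with components \(J_{p}(x)\), where \(p\) is a pairing of \(\pm[n]\).
\label{theorem: Weyl}
\end{theorem}

Let \(W\) be the Moore--Penrose pseudoinverse of the real symmetric matrix with entries \((-2N)^{\#(\alpha\pi^{-1})/2}\), \(\alpha,\pi\in\PM(n)\).  This is the orthogonal Weingarten matrix with parameter \(-2N\).

\begin{proposition}
Symplectically invariant matrices \(X_{1},\ldots,X_{n}\) have the cumulant function
\[f(\alpha)=\sum_{\pi\in\PM(n)}(-2N)^{n-\#(\alpha)/2+\#(\pi)/2}\,W(\alpha,\pi)\,\E\big[\re_{\pi^{-1}}\tr_{\pi^{-1}}(X_{1},\ldots,X_{n})\big].\]
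\end{proposition}
\begin{proof}
Let \(\Phi(A_{1},\ldots,A_{n}):=\E\left[\prod_{k}\Tr(X_{k}A_{k})\right]\), and write
\[\Phi(JA_{1},\ldots,JA_{n})=\sum_{x}t(x)\prod_{k}(A_{k})_{x_{k}x_{-k}}.\]
For \(U\in\mathrm{Sp}(N)\) we have \(U^{-1}=JU^{T}J^{-1}\), so \(U^{-1}(JA)U=J(U^{T}AU)\).  The invariance of \(\Phi\) under conjugation therefore says that \(U^{\otimes 2n}\) fixes \(t\).  By Theorem~\ref{theorem: Weyl} and Lemmas~\ref{lemma: premaps} and~\ref{lemma: traces}, \(\Phi\) is a linear combination of the \(\Tr_{\alpha}\).

To find coefficients, we give the multilinear functions the standard inner product of their values on \(n\)-tuples of matrix units.  The values of the \(\Tr_{\pi}\) there are real.  For matrix units \(u'=u^{T}\), and transposition reverses products and commutes with \(A\mapsto A^{(-1)}\).  Hence, for any multilinear \(\Psi\),
\[\langle\Psi,\Tr_{\pi}\rangle=\sum_{u_{1},\ldots,u_{n}}\Psi(u_{1}',\ldots,u_{n}')\,\Tr_{\pi^{-1}}(u_{1},\ldots,u_{n}).\]
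Taking \(\Psi=\Phi\) gives
\[\langle\Phi,\Tr_{\pi}\rangle=\E\big[\Tr_{\pi^{-1}}(X_{1},\ldots,X_{n})\big]=(2N)^{\#(\pi)/2}\,\E\big[\re_{\pi^{-1}}\tr_{\pi^{-1}}(X_{1},\ldots,X_{n})\big].\]

Now take \(\Psi=\Tr_{\alpha}\).  Let \(\varepsilon\) record the signs in \(\FD(\pi^{-1})\), and let \(\varphi\) be obtained by erasing them, so that \(\pi^{-1}=\delta_{\varepsilon}\varphi_{+}\varphi_{-}^{-1}\delta_{\varepsilon}\).  In a product basis, the sum is the product of the two cases of (\ref{formula: gluing}) with every \(Z_{k}\) the identity.  Since \(\#(\varphi)=\#(\pi)/2\) and \(\sigma\) is conjugate to \(\alpha\pi^{-1}\),
\[\langle\Tr_{\alpha},\Tr_{\pi}\rangle=(-1)^{n+\#(\alpha)/2+\#(\pi)/2}(-2N)^{\#(\alpha\pi^{-1})/2}.\]
The pseudoinverse of this Gram matrix has entries \((-1)^{n+\#(\alpha)/2+\#(\pi)/2}W(\alpha,\pi)\).  As \(\Phi\) is its own orthogonal projection onto the span of the \(\Tr_{\alpha}\),
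\[\Phi=\sum_{\alpha,\pi}(-1)^{n+\#(\alpha)/2+\#(\pi)/2}\,W(\alpha,\pi)\,\langle\Phi,\Tr_{\pi}\rangle\,\Tr_{\alpha},\]
which is (\ref{formula: hypothesis}) with the stated \(f\).
\end{proof}

\begin{remark}
Up to conventions for signs and for the direction of cycles, \(f\) is the normalized form used in \cite{Red} of the matrix cumulant of Capitaine and Casalis \cite{CC}.  Because we use the pseudoinverse, no relation between \(n\) and \(N\) is needed.  The expansion of Section~\ref{section: index contraction} thus applies to any independent symplectically invariant ensembles, for every \(N\).
\end{remark}

\end{document}
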